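\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\allowdisplaybreaks
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathcal E}
\newcommand{\B}{\mathcal B}
\newcommand{\F}{\mathcal F}
\newcommand{\eps}{\varepsilon}
\newcommand{\p}{\partial}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\nb}{\bar n}
\newcommand{\ub}{\bar u}
\newcommand{\mb}{\bar m}
\newcommand{\dd}{\mathfrak d}
\newcommand{\av}{\operatorname{av}}
\newcommand{\jump}[1]{[\![#1]\!]}

\begin{document}

\title[NSP shocks under large periodic perturbations]{Global asymptotic stability of weak shock profiles to the Navier--Stokes--Poisson system under large space-periodic perturbations}
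\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study weak viscous shocks of the one-dimensional Navier--Stokes--Poisson system for ions, under perturbations that tend to periodic functions at the two infinities. We prove that: (1) every sufficiently weak shock attracts, up to a shift, all such solutions with positive density. The periodic part and the localized $H^1$ part of the perturbation may be arbitrarily large, no zero-mass condition is imposed, and the admissible shock strength does not depend on the perturbation; (2) if the localized part has finite mass, the shift converges to an explicit constant.

The proof of (1) combines a weighted relative entropy with an estimate of the electric field that holds uniformly for all densities. The proof of (2) uses the $L^2$ decay of the perturbation, obtained from truncated entropies, and a Hopf--Cole argument for the incoming waves.
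\end{abstract}
\maketitle

\section{Introduction}

We consider the Navier--Stokes--Poisson (NSP) system
\begin{equation}\label{NSP}
\begin{cases}
n_t+m_x=0,\\
m_t+(m^2/n)_x+An_x-n\phi_x=u_{xx},\\
\phi_{xx}=n-e^{-\phi},
\end{cases}\qquad x\in\R,\ t>0.
\end{equation}
It describes viscous ions of density $n>0$, momentum $m=nu$ and temperature $A>0$, together with Boltzmann electrons of density $e^{-\phi}$. The potential $\phi$ is always the unique bounded solution of the third equation. The initial data satisfy
\begin{equation}\label{data}
(n,m)(x,0)=(n_0,m_0)(x)\sim(\nb^\pm,\mb^\pm)+(\rho_0^\pm,\mu_0^\pm)(x)\quad\text{as }x\to\pm\infty,
\end{equation}
where $\rho_0^\pm,\mu_0^\pm$ have period $\pi^\pm$ and zero mean. Put $c=\sqrt{A+1}$, $\ub^\pm=\mb^\pm/\nb^\pm$ and $\jump{g}=g^+-g^-$. We assume that the constant states form a $2$-shock of the quasineutral Euler system, with speed $s$ and strength $\delta=\ub^--\ub^+>0$:
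\begin{equation}\label{RH}
s\jump{\nb}=\jump{\mb},\qquad s\jump{\mb}=\jump{\mb^2/\nb+c^2\nb},\qquad \ub^++c<s<\ub^-+c .
\end{equation}
The case of a $1$-shock follows by reflection. For small $\delta$, system \eqref{NSP} has a shock profile $(n^s,m^s,\phi^s)(x-st)$ joining these states \cite{DLZ}.

For viscous conservation laws, stability of shocks under small perturbations of zero mass goes back to Matsumura and Nishihara \cite{MN} and Goodman \cite{Go}. Nonzero mass was treated by Liu \cite{Liu}, Szepessy and Xin \cite{SX}, and Liu and Zeng \cite{LZ}. Kang and Vasseur \cite{KV} proved that a weighted relative entropy contracts up to a shift for large perturbations of weak Navier--Stokes shocks; see \cite{EEKO} for the isothermal case and \cite{KVW} for composite waves. Recently Zhang and Zhao \cite{ZZ} obtained asymptotic stability for the isentropic Navier--Stokes equations with large $H^1$ data. In their theorem the admissible strength depends on the size of the data, and the shift is only shown to have vanishing velocity.

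For the NSP system, Duan, Liu and Zhang \cite{DLZ} proved stability under small perturbations of zero mass. Kang, Kwon and Shim \cite{KKS} removed the zero-mass condition for small localized perturbations, with a time-dependent shift. Shim treated composite waves \cite{Sh1} and spectral stability \cite{Sh2}. Data with large density oscillation are considered in \cite{Zh}, and the heat-conducting system in \cite{DL,LY}.

Periodic perturbations of viscous shocks were studied by Xin, Yuan and Yuan \cite{XYY} for scalar laws, and by Huang and Yuan \cite{HY} and Yuan and Yuan \cite{YY} for the Navier--Stokes equations. The work closest to ours is that of Li, Mei and Yuan \cite{LMY}. They proved that the solution of \eqref{NSP}--\eqref{data} converges to a translate of a weak profile under three further hypotheses:
\begin{enumerate}
\item[(a)] the periodic perturbations are bounded in $H^3$ by a small multiple of $\delta$;
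\item[(b)] the primitive of the localized perturbation is small in $H^2$;
\item[(c)] a zero-mass type condition holds.
\end{enumerate}

In this paper we remove all three. We show that there is a threshold $\delta_0$, depending only on $A$ and $\nb^-$, below which the profile is \emph{globally} asymptotically stable up to a shift. We also compute the limit of the shift whenever the localized perturbation has finite mass. The precise statement is Theorem \ref{main}. To our knowledge both assertions are new even without periodic perturbations. The shock is still assumed to be weak.

There are three difficulties. The first is the electric field. We use the weight and shift method of \cite{KV}, applied to a convex combination of the physical entropy and the entropy of the effective velocity \cite{Ka,BD}. The weight produces a nonlocal flux containing $\phi_{xt}$, which has to be estimated with no bound on the density. We do this by means of the pointwise inequality $\phi_x^2\le2e^{-\phi}$.

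The second difficulty is the size of the periodic part. As in \cite{XYY,HY,LMY}, we insert the periodic solutions into an ansatz. They decay exponentially, but by the time they are small the localized part may have become very large. We therefore bound every error they cause by a constant times $e^{-\alpha t}(1+\E)\ln(2+\E)$, where $\E$ is the relative entropy. This growth is slow enough for Osgood's lemma.

The third difficulty is the limit of the shift, for which the entropy method gives only $\dot X\in L^2$. We first prove that the perturbation tends to zero in $L^2$. We then show that the mass of each incoming family is eventually absorbed by the shock. This justifies, for large data, the decomposition of mass introduced in \cite{Liu}.

Section 2 collects preliminary lemmas. Section 3 contains the ansatz and the main theorem. Stability is proved in Section 4 and convergence of the shift in Section 5. Three auxiliary proofs are given in the appendix.

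\section{Preliminaries}

The change $x\mapsto x-st$, $u\mapsto u-s$ preserves \eqref{NSP} and the form of \eqref{data}. Except in the statement of Theorem \ref{main} and the remarks after it, we take $s=0$. Then $\mb^+=\mb^-=:\mb$, $\ub^-\ub^+=c^2$ and $\ub^\pm=-c+O(\delta)$. We write
\[
\nb=\nb^-,\qquad \psi=-\phi,\qquad q=e^\psi,\qquad \Pi=\frac{m^2}{n}+An+q-\frac12\psi_x^2-u_x .
\]
The momentum equation is $m_t+\Pi_x=0$, and the two end states give the same value $\bar\Pi$ of $\Pi$.

We write $\|\cdot\|$ for the $L^2$ norm. Unless stated otherwise, the constants in $C$, $O(\cdot)$ and $\lesssim$ depend only on $A$ and $\nb$. A constant $C_*$ may depend also on $\delta$ and on the data. The symbol $\eps=\eps(t)$ denotes a function $C_*e^{-\alpha t}$ with $\alpha>0$, which may change from line to line. For a periodic function $g$, $\av g$ is its mean. If $\av g=0$, then $\hat g$ is its periodic primitive of zero mean.

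\subsection{Decay of periodic solutions}

\begin{lemma}\label{per}
Let $\rho_0^\pm,\mu_0^\pm\in H^3(\R/\pi^\pm\mathbb Z)$ have zero mean, with $\nb^\pm+\rho_0^\pm>0$. Then \eqref{NSP} with data $(\nb^\pm+\rho_0^\pm,\mb^\pm+\mu_0^\pm)$ has a global periodic solution
\[
(n^\pm,m^\pm,\psi^\pm)=(\nb^\pm+\rho^\pm,\ \mb^\pm+\mu^\pm,\ \ln\nb^\pm+\varphi^\pm).
\]
It satisfies $\inf_{x,t}n^\pm>0$, $\av\rho^\pm=\av\mu^\pm=0$, and $\|(\rho^\pm,\mu^\pm)\|_{H^3}+\|\varphi^\pm\|_{H^5}\le\eps(t)$.
\end{lemma}

For small data this is \cite[Lemma 2.1]{LMY}. The general case is proved in Section \ref{app-per}.

\subsection{Properties of shock profiles}
By \cite{DLZ}, for small $\delta$ there is a monotone profile, unique up to translation, which stays within $O(\delta)$ of the end states together with its derivatives. Put
\[
y=(\ub^--u^s)/\delta\in(0,1),\qquad y(0)=\tfrac12 .
\]

\begin{lemma}\label{prof}
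For small $\delta$ and $k=1,2,3$,
\begin{gather}
y'=(\nb+O(\delta))\,\delta\, y(1-y),\qquad |\p_x^k(n^s,u^s,\psi^s)|\lesssim\delta^ky',\label{prof1}\\
(\ln n^s)_x,\ \psi^s_x=-\delta y'\,(c^{-1}+O(\delta)).\label{prof2}
\end{gather}
In particular, with $\kappa=\nb/2$, we have $y'\lesssim\delta e^{-\kappa\delta|x|}$ on $\R$ and $y'\gtrsim\delta$ for $\delta|x|\le1$.
\end{lemma}

\begin{proof}
The profile solves
\[
u'=\mb u+A\mb/u+e^\psi-\tfrac12\psi'^2-\bar\Pi,\qquad \psi''=e^\psi-\mb/u .
\]
At $\delta=0$, the linearization of this system in $(u,\psi,\psi')$ has the eigenvalue $0$, with eigenvector $(c,1,0)$. The other eigenvalues are the two real nonzero roots of $\lambda^2+(\nb/c)\lambda-\nb$. So the profile lies on a center manifold with parameter $\delta$. On it, $\psi$ and $u'=g(u,\delta)$ are $C^5$ functions of $(u,\delta)$.

Since $g(\ub^\pm,\delta)=0$, we have $|g|\lesssim\delta^2$ and $|g_u|\lesssim\delta$ along the profile. The chain rule gives the second part of \eqref{prof1}. The first part follows by rewriting the first equation as
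\[
u'=n(u-\ub^-)(u-\ub^+)+\psi''-\tfrac12\psi'^2 .
\]
Finally, \eqref{prof2} follows from $nu=\mb$ and $e^\psi\psi'=n'+\psi'''$.
\end{proof}

\subsection{Two auxiliary inequalities}
If $0<\inf n\le\sup n<\infty$, the equation $e^\psi-\psi_{xx}=n$ has a unique bounded solution, and $\inf n\le q\le\sup n$. If two such densities have bounded derivatives of order below $k$ and differ by an $H^k$ function, their potentials differ by an $H^{k+2}$ function. We use these standard facts freely.

\begin{lemma}\label{field}
The bounded solution satisfies $\psi_x^2\le2q$.
\end{lemma}

\begin{proof}
The function $\Sigma=q-\psi_x^2/2$ satisfies $\Sigma_x=n\psi_x$. Suppose $\Sigma(x_0)<0$. After a reflection we may assume $\psi_x(x_0)<0$. Since $\psi_x$ cannot vanish while $\Sigma<0$, the function $\Sigma$ decreases on $(x_0,\infty)$. Hence $\psi_x\le-\sqrt{-2\Sigma(x_0)}$ there, and $\psi$ is unbounded.
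\end{proof}

The next lemma is a form of the nonlinear Poincar\'e inequality of Kang and Vasseur \cite{KV}. A short proof is given in Section \ref{app-KV}.

\begin{lemma}\label{poinc}
There is an absolute constant $\vartheta\in(0,\frac14]$ with the following property. For each $C_1$ there is $C$ such that, if $\int_0^1W^2dy\le C_1$ and $d(W):=\int_0^1y(1-y)W_y^2\,dy<\infty$, then
\[
\int_0^1\Big(W^2+\frac23W^3\Big)dy\le(1-\vartheta)\,d(W)-\vartheta\int_0^1W^2dy+C\Big(\int_0^1(W^2+2W)\,dy\Big)^2 .
\]
\end{lemma}

We fix $\theta=\vartheta/2$ for the rest of the paper.

\section{Ansatz and main result}

\subsection{The ansatz}
Let $\sigma^+$ be a smooth function with $\sigma^+=0$ on $x\le L$, $\sigma^+=1$ on $x\ge2L$, and $0\le\sigma^+_x\le2/L$. Let $\sigma^-(x)=\sigma^+(-x)$. The large number $L$ depends on $\delta$ and on the periodic data.

Let $X\in\R$ be a parameter. From now on the profile, $y$ and $\sigma^\pm$ are evaluated at $x-X$. Define
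\begin{equation}\label{ansatz}
N=n^s+\p_x\sum_\pm\sigma^\pm\hat\rho^\pm,\qquad M=\mb+\sum_\pm\sigma^\pm\mu^\pm,\qquad U=\frac MN .
\end{equation}
Let $\Psi$ be the bounded solution of $e^\Psi-\Psi_{xx}=N$, and let $Q=e^\Psi$. Denote by $\Pi^\sharp$ and $\Pi^\pm$ the momentum fluxes of the ansatz and of the periodic solutions. The ansatz solves the mass equation and the Poisson equation exactly; only the momentum equation has an error.

\begin{lemma}\label{ans}
For large $L$ the following hold uniformly in $X\in\R$ and $t\ge0$. We have $C_*^{-1}\le N,Q\le C_*$ and $N_t+M_x=0$, and
\begin{equation}\label{ans1}
\|(N-n^s,U-u^s)\|_{W^{2,\infty}}+\|\Psi-\psi^s\|_{W^{3,\infty}}+\|\Psi_t\|_{W^{2,\infty}}\le\eps .
\end{equation}
The error $f=M_t+\Pi^\sharp_x$ has the form
\begin{equation}\label{ans2}
f=\p_xf_1+f_2,\qquad \|f_1\|_{H^1\cap W^{1,\infty}}\le\eps,\qquad f_2=\sum_\pm\sigma^\pm_x(\Pi^\pm-\bar\Pi).
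\end{equation}
For large $t$ and $k=0,1$,
\begin{equation}\label{ans3}
|\p_x^k\p_X(N-n^s,\ M,\ U-u^s,\ \Psi-\psi^s)|\le\eps y' .
\end{equation}
\end{lemma}

\begin{proof}
On $\pm(x-X)\ge0$ we have
\[
N=(1-\sigma^\pm)\nb^\pm+\sigma^\pm n^\pm+(n^s-\nb^\pm)+\sigma_x^\pm\hat\rho^\pm .
\]
Where $\sigma^\pm\neq0$, the last two terms are uniformly small for large $L$. Elsewhere $N=n^s$. This bounds $N$, and hence $Q$. The mass equation follows from $\hat\rho^\pm_t=-\mu^\pm$. Estimate \eqref{ans1} follows from Lemma \ref{per} and the maximum principle, applied to $\Psi-\psi^s$ and to $(Q-\p_x^2)\Psi_t=-M_x$.

Let $\Psi^\flat=\psi^s+\sum\sigma^\pm\varphi^\pm$. The residual $e^{\Psi^\flat}-\Psi^\flat_{xx}-N$ is $O(\eps)$ in $W^{1,\infty}$. For $\pm(x-X)\ge2L$ it equals $(e^{\psi^s}-\nb^\pm)(e^{\varphi^\pm}-1)$. So it is $O(\eps)$ in $H^1$, and $\|\Psi-\Psi^\flat\|_{H^3}\le\eps$.

Since $\mu^\pm_t=-\Pi^\pm_x$, the decomposition \eqref{ans2} holds with $f_1=\Pi^\sharp-\bar\Pi-\sum\sigma^\pm(\Pi^\pm-\bar\Pi)$. Replace $\Psi$ by $\Psi^\flat$ in this expression, at a cost $O(\eps)$. The result and its derivative are $O(\eps)$ for $|x-X|\le2L$. For $|x-X|\ge2L$ they are bounded by $\eps$ times the exponential tail of the profile. This proves the bound on $f_1$.

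For $N$, $M$ and $U$, \eqref{ans3} follows from \eqref{ansatz}, because $\sigma^\pm_x$ has compact support. Finally,
\[
(Q-\p_x^2)\,\p_X(\Psi-\psi^s)=\p_X(N-n^s)+(Q-e^{\psi^s})\psi^s_x=O(\eps y').
\]
For large $t$ we have $(Q-\p_x^2)y'\ge\nb y'/2$. So the comparison principle gives the case $k=0$. The case $k=1$ follows from the equation and interpolation on unit intervals.
\end{proof}

\subsection{Main result}
In this subsection $s$ is arbitrary, and the ansatz is obtained from \eqref{ansatz} by undoing the Galilean transformation. Whenever the improper integrals converge, define, with the unshifted profile,
\begin{align*}
\mathfrak m_1&=\sum_\pm\int_{\R^\pm}(n_0-n^s-\rho_0^\pm)\,dx-\jump{\hat\rho_0(0)},\\
\mathfrak m_2&=\sum_\pm\int_{\R^\pm}(m_0-m^s-\mu_0^\pm)\,dx-\jump{\hat\mu_0(0)}-\int_0^\infty\jump{\av\big(n(u-\ub)^2-\tfrac12\phi_x^2\big)}\,dt .
\end{align*}
The last bracket refers to the periodic solutions of Lemma \ref{per}, so its time integral always converges.

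\begin{theorem}\label{main}
For all $A>0$ and $\nb^->0$ there is $\delta_0=\delta_0(A,\nb^-)>0$ with the following property. Assume \eqref{RH} with $0<\delta\le\delta_0$. Let $(\rho_0^\pm,\mu_0^\pm)$ be any periodic functions as in Lemma \ref{per}. Let $(n_0,m_0)$ be any continuous data with $\inf n_0>0$ and
\[
(n_0-n^s-\rho_0^\pm,\ m_0-m^s-\mu_0^\pm)\in H^1(\R^\pm).
\]
\begin{enumerate}
\item[(i)] The Cauchy problem has a unique global solution with $0<\inf_{x,t}n\le\sup_{x,t}n<\infty$ and, for the ansatz with $X=0$,
\[
(n-N,u-U)\in C([0,\infty);H^1),\qquad u-U\in L^2_{\rm loc}([0,\infty);H^2).
\]
\item[(ii)] There is a Lipschitz function $X(t)$, with $\dot X(t)\to0$ and $X(t)=o(\sqrt t)$, such that for the ansatz with $X=X(t)$,
\[
\|(n-N,m-M)(t)\|_{H^1}+\|(\phi+\Psi)(t)\|_{H^3}\to0\qquad\text{as }t\to\infty.
\]
In particular, $\|(n,m,\phi)(\cdot,t)-(n^s,m^s,\phi^s)(\cdot-st-X(t))\|_{L^\infty}\to0$.
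\item[(iii)] Suppose that the improper integrals in $\mathfrak m_1$ and $\mathfrak m_2$ converge, as they do if the localized perturbation is in $L^1$. Then
\begin{equation}\label{Xinf}
X(t)\to X_\infty=\frac{\mathfrak m_2-(\ub^--c)\,\mathfrak m_1}{(s-\ub^-+c)(\nb^--\nb^+)},
\end{equation}
and hence $\|(n,m,\phi)(\cdot,t)-(n^s,m^s,\phi^s)(\cdot-st-X_\infty)\|_{L^\infty}\to0$.
\end{enumerate}
\end{theorem}

\begin{remark}
The zero-mass type condition of \cite{LMY} is $\mathfrak m_2=s\mathfrak m_1$. Under it, \eqref{Xinf} reduces to their shift $-\mathfrak m_1/\jump{\nb}$. In general the excess mass leaves along the outgoing direction $(1,\ub^--c)$.
\end{remark}

\begin{remark}
The theorem does not cover strong shocks; the existence result of \cite{DLZ} is also restricted to small $\delta$. We obtain no rate of convergence, and we do not treat the rarefaction waves studied in \cite{LMY}.
\end{remark}

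\section{Stability of shock profiles}

Local existence and uniqueness in the class of Theorem \ref{main}(i) follow from the standard iteration, as in \cite{LMY}. The solution continues as long as $\sup n^{-1}$ and $\|(n-N,u-U)\|_{H^1}$ stay bounded. The energy identities below are justified in this class by mollification.

\subsection{Equations}
For fixed $X$, put $\ell=N_x/N$, $B=N_x/N^2$, $D_t=\p_t+u\p_x$, and
\[
r=\ln\frac nN,\qquad w=u-U,\qquad\chi=\psi-\Psi,\qquad z=(r,w,\chi),\qquad b=\frac{n_x}{n^2}-B .
\]
Then $nb=r_x+(1-e^r)\ell$, and
\begin{equation}\label{eqs}
\begin{aligned}
&D_tr+w_x=-\ell w,\\
&D_tw+Ar_x+\chi_x=\frac{w_{xx}}n+\Big(\frac1n-\frac1N\Big)U_{xx}-U_xw-\frac fN,\\
&D_t(w+b)+Ar_x+\chi_x=-(U_x+B_x)w-\frac fN,\\
&\chi_{xx}=(q-Q)-(n-N)=N(e^\chi-e^r)+\Psi_{xx}(e^\chi-1).
\end{aligned}
\end{equation}
The third equation comes from the identity $D_t(n_x/n^2)=-u_{xx}/n$ and its analogue for $B$.

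Let $h(\xi)=\xi e^\xi-e^\xi+1$ and $\Lambda(\xi)=e^\xi-1-\xi$. We define the relative entropy, its main flux and the dissipation by
\begin{align*}
\eta&=\frac n2\big((1-\theta)w^2+\theta(w+b)^2\big)+ANh(r)+Qh(\chi)+\frac12\chi_x^2,\\
\F&=u\eta+\big(A(n-N)+q-Q\big)w-\frac12w\chi_x^2,\\
D&=\int\big(|z_x|^2+(r-\chi)(e^r-e^\chi)\big)dx .
\end{align*}
We also put $J=\Psi_{xt}+U\Psi_{xx}$ and $\iota=\psi_{xt}+u\psi_{xx}-J$.

\begin{lemma}\label{identity}
Let $a=a(x)$ be smooth, with $a$ and $a_x$ bounded. Then
\begin{equation}\label{id}
\begin{aligned}
\p_t\int a\eta={}&-\int a\Big\{(1-\theta)w_x^2+\theta\big(Ar_x^2+\chi_x^2+N(r-\chi)(e^r-e^\chi)\big)\Big\}\\
&+\int a_x\F-\int anw^2U_x+\mathcal R_1+\mathcal R_2+\mathcal R_3,
\end{aligned}
\end{equation}
where
\begin{align*}
\mathcal R_1={}&\int a_x\big\{\theta(r-\chi)\chi_x-(1-\theta)ww_x-\chi\iota\big\},\\
\mathcal R_2={}&\int a\big\{\tfrac12U_x\chi_x^2-\theta nbwU_x+(1-\theta)(1-e^r)wU_{xx}-e^r(w+\theta b)f\big\},\\
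\mathcal R_3={}&\int a\big\{\theta\Psi_{xx}(r-\chi)(e^\chi-1)-J_x\Lambda(\chi)-\theta n(w+b)wB_x\big\}\\
&-\theta\int\big\{A(a\ell)_x\Lambda(r)+(a\ell Q/N)_x\Lambda(\chi)-\tfrac12(a\ell/N)_x\chi_x^2\big\}.
\end{align*}
\end{lemma}

The derivation is given in Section \ref{app-id}.

We record some elementary bounds. Their constants depend only on $A$ and on the upper and lower bounds of $N$ and $Q$. We have $\eta\gtrsim n(w^2+b^2)+h(r)+h(\chi)+\chi_x^2$. The function $h(\xi)$ is comparable to $1$, $\xi^2$ and $\xi e^\xi$ on $\xi\le-1$, $|\xi|\le1$ and $\xi\ge1$ respectively. Checking these cases gives
\begin{equation}\label{elem}
\begin{gathered}
n(|w|+|b|)+|e^r-1|+|e^\chi-1|\lesssim\sqrt\eta+\eta,\\
(|e^r-1|+|e^\chi-1|)|w|+|\F|\le C(1+\|U\|_{L^\infty})(1+|w|)\eta,\\
\Lambda(r)+\Lambda(\chi)+|r-\chi||e^\chi-1|\lesssim(1+r_-+\chi_-)\eta,
\end{gathered}
\end{equation}
where $\xi_-=\max(-\xi,0)$.

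Near vacuum $\eta$ does not control $w$, and we use an integration by parts instead. Let $1\le a\le2$, $\E=\int a\eta$, and let $V$ satisfy $|V_x|+|V_{xx}|\le\gamma$. Then
\begin{equation}\label{vac}
\Big|\int a(1-e^r)wV_{xx}\Big|\lesssim\gamma\Big(\E+\sqrt{\E D}+\int|a_xw|\Big).
\end{equation}
Indeed, on $\{r>0\}$ we have $(e^r-1)|w|\lesssim\eta$. The remaining part equals $-\int V_x\big(a(1-e^r)_+w\big)_x$, and $1-e^r+e^r|w|\lesssim\sqrt\eta$ on $\{r<0\}$.

\begin{lemma}\label{global}
If $1\le a\le2$ and $\E=\int a\eta$, then for all $X$,
\begin{equation}\label{dens}
-C_*\ln(2+\E)\le r,\chi\le C_*(1+\E).
\end{equation}
Moreover, the solution exists for all $t\ge0$.
\end{lemma}

\begin{proof}
In this proof all constants may depend on the data. The bounds \eqref{dens} follow from Kanel's argument \cite{Ka}. Let $\zeta=1/n-1/N$, so that $\zeta_x=-b$. On $\Omega=\{\zeta>\sup N^{-1}\}$ we have $\eta\gtrsim1$ and $n\zeta\ge1/2$. Hence
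\[
\int_\Omega\frac{|\zeta_x|}{\sqrt\zeta}\lesssim\Big(\int nb^2\Big)^{1/2}|\Omega|^{1/2}\lesssim\E,
\]
and $\sup n^{-1}\lesssim(1+\E)^2$. On $\{r\ge1\}$ we have $|r_x|\lesssim n|b|+n\lesssim\eta$, so $\sup r\lesssim1+\E$. The bounds for $\chi$ follow from $\inf n\le q\le\sup n$.

Now take $a=1$ and $X=0$ in \eqref{id}. All coefficients are bounded, and $f$ is bounded in $L^2\cap L^\infty$. By \eqref{elem}, \eqref{vac} and \eqref{dens},
\[
\E'+C_*^{-1}D\lesssim(1+\E)\ln(2+\E).
\]
So on finite time intervals $\E$, $\int D\,dt$, $n^{\pm1}$, $\|w\|$ and $\|r\|_{H^1}$ are bounded. Multiply the second equation of \eqref{eqs} by $-w_{xx}$ and use $\|u\|_{L^\infty}^2\lesssim1+\|w_x\|$. On such intervals this gives
\[
\frac d{dt}\|w_x\|^2+C_*^{-1}\|w_{xx}\|^2\lesssim(1+D)(1+\|w_x\|^2).
\]
Gronwall's lemma completes the proof.
\end{proof}

\subsection{A priori estimates}
We now choose
\[
K=\delta^{-1/4},\qquad a=1+K\delta y,
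\]
and define
\[
\E(t,X)=\int a\eta\,dx,\qquad\B=\p_t\E,\qquad Y=\p_X\E .
\]
The functions $\B$ and $Y$ are continuous in $(t,X)$, by \eqref{id} and by the formula for $\p_X\eta$ below. The measure $dy=y'dx$ is a probability measure, and we set
\[
\la g\ra=\int g\,y'dx,\qquad G=\la\eta\ra,\qquad S=G+D/\delta,\qquad R=1+\delta|x-X| .
\]
Only finitely many functions $\eps$ occur in this subsection. We choose $T_0$ so that all of them are at most $\delta^3$ for $t\ge T_0$, and so that \eqref{ans3} holds there. For $t\ge T_0$ we have $N,Q=\nb+O(\delta)$ and $U=-c+O(\delta)$. So the constants in \eqref{elem} and \eqref{vac} no longer depend on the data.

\begin{proposition}\label{apriori}
There are $\delta_0,c_0,C_0>0$, depending only on $A$ and $\nb$, with the following property. If $\delta\le\delta_0$, $t\ge T_0$, $X\in\R$ and $|Y|\le\delta/K$, then
\[
\B+c_0\delta S\le C_0Y^2/\delta+\eps\,(1+\E)\ln(2+\E).
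\]
\end{proposition}

The proof uses three lemmas, all under the hypotheses of the proposition. First we compute $Y$. We have
\[
\p_X\eta=-n(w+\theta b)U_X-\theta n(w+b)B_X-A(n-N)\frac{N_X}N-(q-Q)\Psi_X-\chi_x\Psi_{xX}.
\]
By Lemma \ref{prof} and \eqref{ans3}, $U_X=\delta y'(1+O(\delta))$. Both $N_X/N$ and $\Psi_X$ equal $\delta y'(c^{-1}+O(\delta))$, and $B_X,\Psi_{xX}=O(\delta^2y')$. Therefore, for all $X$ and $t\ge T_0$,
\begin{equation}\label{Y}
-\frac Y\delta=KG+\la\mathcal L\ra,\qquad
\mathcal L=n(w+\theta b)+\frac{A(n-N)+q-Q}c+O(K\delta)(\sqrt\eta+\eta).
\end{equation}
In particular $|\mathcal L|\lesssim\sqrt\eta+\eta$.

\begin{lemma}\label{layer}
We have $G\lesssim K^{-2}$ and $|z|^2\lesssim SR$. If $C_2$ is large and $I=\{R\le C_2(S+\ln K)\}$, then
\begin{equation}\label{tail}
\big\la\big((1+|z|)\eta+|z|^2+|z|^3\big)1_{I^c}\big\ra\lesssim K^{-4}S .
\end{equation}
Moreover,
\begin{equation}\label{mom}
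\la|z|^2+(1+|z|)\eta\ra\lesssim S,\qquad \la(1+|z|)\eta\ra\lesssim K^{-2}(S+\ln K).
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{Y}, $KG\le K^{-1}+C(\sqrt G+G)$. Hence $G\lesssim K^{-2}$. Since $y'\gtrsim\delta$ on $\{R\le2\}$, this set contains a point $x_0$ with $\eta(x_0)\lesssim G\ll1$. There $|z(x_0)|^2\lesssim G$. So
\[
|z(x)|^2\lesssim G+D|x-x_0|\lesssim SR,\qquad\la|z|^2\ra\lesssim S .
\]

The integrand in \eqref{tail} is at most $Ce^{C|z|}(|z|^2+|z_x|^2)$. On $I^c$ we have $C|z|\lesssim\sqrt{SR}\le R/\sqrt{C_2}$. Thus $C|z|\le\kappa R/4$ there if $C_2$ is large. Since $y'\lesssim\delta e^{-\kappa R}$, the left side of \eqref{tail} is bounded by
\[
CK^{-\kappa C_2/2}\int\delta e^{-\kappa R/4}(SR+|z_x|^2)\,dx\lesssim K^{-4}S .
\]
On $I$ we have $|z|\lesssim S+\sqrt{S\ln K}$. Therefore
\[
\la|z|\eta\ra\lesssim G\big(S+\sqrt{S\ln K}\big)+K^{-4}S .
\]
Together with $G\le S$ and $G\lesssim K^{-2}$, this gives \eqref{mom}.
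\end{proof}

The next lemma controls the time derivative of the field. It uses no bound on $n$.

\begin{lemma}\label{current}
We have $\displaystyle\int\frac{\iota^2}{1+q}\,dx\lesssim\delta S+\eps\E$.
\end{lemma}

\begin{proof}
Let $\zeta=D_t\psi-(\Psi_t+U\Psi_x)\in H^1$. The mass and Poisson equations give
\[
(\psi_{xt}+u\psi_{xx})_x=q_t+(qu)_x,\qquad J_x=Q_t+(QU)_x .
\]
Hence
\[
\iota=\zeta_x-g,\quad g=w_x\psi_x+U_x\chi_x,\qquad\qquad \iota_x=q(\zeta+w_x)+(e^\chi-1)J_x .
\]
Put $\varpi=(1+q)^{-1}$ and $\mathcal N^2=\int\varpi(q\zeta^2+\zeta_x^2)$. Testing the last equation with $\varpi\zeta$ gives
\[
\mathcal N^2-\int\varpi^2q\psi_x\zeta\zeta_x=\int g(\varpi\zeta)_x-\int\varpi qw_x\zeta-\int(e^\chi-1)J_x\varpi\zeta .
\]
By Lemma \ref{field}, the left side is at least $(1-2^{-1/2})\mathcal N^2$. The same lemma gives
\[
\|\varpi^{-1/2}(\varpi\zeta)_x\|\lesssim\mathcal N,\qquad \int\varpi g^2\lesssim D .
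\]
So the first two terms on the right are $O(\mathcal N\sqrt D)$.

We split the last term according to the sign of $\chi$. On $\{\chi>0\}$ we have $(e^\chi-1)\varpi\lesssim\sqrt{h(\chi)}\sqrt{q\varpi}$. The part over $\{\chi<0\}$ equals $-\int J\big((1-e^\chi)_+\varpi\zeta\big)_x$. On this set $1-e^\chi\lesssim\sqrt{h(\chi)}$ and $e^\chi\varpi\lesssim\sqrt{q\varpi}$. Consequently
\[
\mathcal N^2\lesssim D+\int(J^2+J_x^2)\,\eta .
\]
Since $|J|+|J_x|\lesssim\delta^2y'+\eps$, the right side is $O(\delta S+\eps\E)$. The lemma follows from $\iota=\zeta_x-g$.
\end{proof}

\begin{lemma}\label{rem}
For some $c_1=c_1(A,\nb)>0$,
\begin{equation}\label{red}
\begin{aligned}
\B\le{}&-(1-\theta)\|w_x\|^2-c_1\big(D-\|w_x\|^2\big)+\delta\la K\F+nw^2\ra\\
&+CK\delta^2S+\eps(1+\E)\ln(2+\E).
\end{aligned}
\end{equation}
\end{lemma}

\begin{proof}
We use \eqref{id}, with $a_x=K\delta y'$ and $U_x=-\delta y'+O(\eps)$. First,
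\[
-\int anw^2U_x\le\delta\la nw^2\ra+CK\delta^2G+\eps\E .
\]
For $\mathcal R_1$, recall that $y'\lesssim\delta$ and $D\le\delta S$, and note that $\chi^2(1+q)\lesssim\chi^2+|\chi|\eta$. By \eqref{mom} and Lemma \ref{current},
\[
|\mathcal R_1|\lesssim K\delta^{3/2}\sqrt S\,\sqrt{\delta S+\eps\E}\lesssim K\delta^2S+\eps\E .
\]
Every coefficient in $\mathcal R_3$ is $O(\delta^2y'+\eps)$. By \eqref{elem}, \eqref{dens} and \eqref{mom},
\[
|\mathcal R_3|\lesssim\delta^2\la(1+|z|)\eta\ra+\eps\E\ln(2+\E)\lesssim\delta^2S+\eps\E\ln(2+\E).
\]

In $\mathcal R_2$ we write $U=u^s+(U-u^s)$. Using $nb=r_x+(1-e^r)\ell$ and \eqref{elem}, the contribution of $u^s$ is bounded by a constant times
\[
\delta^2D+\delta^{3/2}\la w^2\ra^{1/2}\sqrt D+\delta^2\la(1+|w|)\eta\ra\lesssim\delta^2S .
\]
By \eqref{vac}, the contribution of $U-u^s$ is at most
\[
\eps\big(\E+\sqrt{\E D}+\la|w|\ra\big)\lesssim\delta^2S+\eps(1+\E).
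\]
The term containing $f$ is at most $C\int|f|(\sqrt\eta+\eta)\le\eps(1+\E)$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{apriori}]
Here $o(\cdot)$ refers to the limit $\delta\to0$, uniformly in the data. Note that $K\delta^2S=o(\delta S)$.

\emph{Case 1: $S\ge K^{-1/2}$.} Since $G\lesssim K^{-2}$, we have $D\ge\delta S/2$. By \eqref{elem} and \eqref{mom},
\[
\la K\F+nw^2\ra\lesssim K^{-1}(S+\ln K)=o(S).
\]
The claim follows from \eqref{red}.

\emph{Case 2: $S<K^{-1/2}$.} On $I$ we have $|z|^2\lesssim S\ln K\ll1$, and hence $|z|^2\lesssim\eta$. Write $\la g\ra_I=\la g1_I\ra$, and put
\[
\omega_-=w-cr,\qquad G_1=\la\omega_-^2\ra_I,\qquad \mathfrak s=|b|+|\chi_x|+|r-\chi|+\delta|z| .
\]
Since $y'\lesssim\delta$, the definition of $D$ gives
\begin{equation}\label{small}
\la\mathfrak s^2\ra_I\lesssim\delta^2S,\quad\la\mathfrak s|z|\ra_I\lesssim\delta S,\quad\la|z|^3\ra_I\lesssim G\sqrt{S\ln K},\quad\la|z|^4\ra_I\lesssim GS\ln K .
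\end{equation}
Up to errors $O(\mathfrak s|z|+\mathfrak s^2)$, on $I$ we have
\[
\eta=\nb\big(\tfrac12e^rw^2+c^2h(r)\big),\qquad \F=(w-c)\eta+\nb c^2(e^r-1)w .
\]
The quadratic part of this expression for $\F/\nb$ is $-\frac c2\omega_-^2$. Its cubic part is
\[
\tfrac12w(w^2+c^2r^2)-c\big(\tfrac12rw^2+\tfrac13c^2r^3\big)+\tfrac12c^2r^2w=\tfrac23w^3+O(|\omega_-||z|^2).
\]
Therefore, on $I$,
\begin{align*}
\F&\le\nb\big(\tfrac23w^3-\tfrac c4\omega_-^2\big)+O(|z|^4+\mathfrak s|z|+\mathfrak s^2),\\
\eta&=\nb w^2+O(|\omega_-||z|+|z|^3+\mathfrak s|z|+\mathfrak s^2),\\
\mathcal L&=2\nb w+O(|\omega_-|+|z|^2+K\mathfrak s+\mathfrak s^2).
\end{align*}

Let $W=Kw$, regarded as a function of $y\in(0,1)$. By \eqref{tail}, \eqref{small} and $G\lesssim K^{-2}$,
\begin{gather}
\la K\F+nw^2\ra\le\frac{\nb}{K^2}\int_0^1\Big(W^2+\frac23W^3\Big)dy-\frac{\nb c}4KG_1+o(S),\label{A1}\\
G\lesssim\la w^2\ra+G_1+o(S),\qquad\int_0^1W^2dy\lesssim1 .\label{A2}
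\end{gather}
Next insert the expansions of $\eta$ and $\mathcal L$ in \eqref{Y}. By \eqref{tail} and the Cauchy--Schwarz inequality, the linear terms contribute $O(K^{-2}\sqrt S)$ on $I^c$. We obtain
\begin{align*}
\Big|\frac{\nb}K\int_0^1(W^2+2W)\,dy+\frac Y\delta\Big|
&\lesssim K\sqrt{G_1G}+\sqrt{G_1}+KG\sqrt{S\ln K}+G+(K\delta+K^{-2})\sqrt S\\
&\lesssim\sqrt{G_1}+o(\sqrt S).
\end{align*}
By \eqref{prof1}, $\|w_x\|^2=(\nb+O(\delta))\,\delta K^{-2}d(W)$. So Lemma \ref{poinc} gives
\begin{align*}
\frac{\delta\nb}{K^2}\int_0^1\Big(W^2+\frac23W^3\Big)dy\le{}&(1-\vartheta+C\delta)\|w_x\|^2-\vartheta\nb\delta\la w^2\ra\\
&+CY^2/\delta+C\delta G_1+o(\delta S).
\end{align*}
Insert this and \eqref{A1} in \eqref{red}. Since $\theta=\vartheta/2$ and $K$ is large, for some $c_2>0$ we get
\[
\B\le-c_2\big(D+\delta\la w^2\ra+\delta G_1\big)+CY^2/\delta+o(\delta S)+\eps(1+\E)\ln(2+\E).
\]
The proposition now follows from \eqref{A2}.
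\end{proof}

\subsection{Setting of the shift}
We use a variant of the shift of \cite{KV}. Let $\varsigma$ be a continuous, odd, nondecreasing function with $\varsigma=0$ on $[0,\delta/(2K)]$ and $\varsigma=1$ on $[\delta/K,\infty)$. Put $X=0$ on $[0,T_0]$. For $t\ge T_0$, let $X$ solve
\begin{equation}\label{shift}
\dot X=-\Big(1+\frac{C_0}\delta\Big)Y-\mathcal X,\qquad\mathcal X=\frac{2K}\delta\,\varsigma(Y)\,(\B+c_0\delta S)_+ .
\end{equation}
The right side is continuous, so Peano's theorem gives a local $C^1$ solution. Along it, $\frac d{dt}\E=\B+Y\dot X$.

If $|Y|\le\delta/K$, we apply Proposition \ref{apriori}. If $|Y|\ge\delta/K$, we use $\frac12Y\mathcal X\ge(\B+c_0\delta S)_+$. In both cases
\[
\frac{d\E}{dt}+c_0\delta S+Y^2+\frac\delta{4K}|\mathcal X|\le\eps(1+\E)\ln(2+\E).
\]
Since $\eps$ is integrable, $\ln\ln(3+\E)$ is bounded. It follows that $X$ is global, and that
\begin{equation}\label{bound}
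\sup_{t\ge T_0}\E<\infty,\qquad\dd:=S+Y^2+|\mathcal X|+\eps\in L^1(T_0,\infty).
\end{equation}
By \eqref{dens}, $n$ and $q$ are bounded above and below for all time. This completes the proof of Theorem \ref{main}(i).

\subsection{Decay of the perturbation}
From here to the end of Section 5, the ansatz is taken at $X=X(t)$, and all constants may depend on $\delta$ and on the data. By \eqref{bound}, $\|z\|$ and $\|r_x\|$ are bounded, and
\[
\|z_x\|^2+\|r-\chi\|^2+\int(y'+\eps)|z|^2\lesssim\dd .
\]
The first two equations of \eqref{eqs} become
\begin{equation}\label{eqs2}
D_tr+w_x=g_1-\dot X\frac{N_X}N,\qquad D_tw+Ar_x+\chi_x-\frac{w_{xx}}n=g_2-\dot XU_X .
\end{equation}
Here $|g_1|+|g_2|\lesssim(y'+\eps)|z|+|f|$ and $\|g_1\|_{H^1}^2+\|g_2\|^2\lesssim\dd$.

\begin{lemma}\label{H1}
As $t\to\infty$, $\|z_x\|+\|z\|_{L^\infty}+|\dot X|\to0$. Moreover $\dot X\in L^2$, and so $X=o(\sqrt t)$.
\end{lemma}

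\begin{proof}
Multiply the second equation of \eqref{eqs2} by $-w_{xx}$, and integrate the shift term by parts. Since $|\dot X|\|w_x\|\lesssim\dd(1+\|w_x\|^2)$, we get
\[
\frac d{dt}\|w_x\|^2+C_*^{-1}\|w_{xx}\|^2\lesssim\dd\,(1+\|w_x\|^2).
\]
So $\|w_x\|$ is bounded and $\|w_{xx}\|^2$ is integrable. Differentiating the first equation and multiplying by $r_x$ gives
\[
\frac d{dt}\|r_x\|^2\lesssim\dd+\|w_{xx}\|^2 .
\]
Thus $\|(r_x,w_x)\|^2$ is integrable, and its derivative is bounded above by an integrable function. Hence it tends to zero, and so does $\|(r,w)\|_{L^\infty}$.

The Poisson equation gives $\|\chi\|_{L^\infty}\lesssim\|r\|_{L^\infty}$ and $\|\chi_x\|\lesssim\|r_x\|+\|(y'+\eps)z\|$. Therefore $\|z\|_{L^\infty}+\|z_x\|\to0$. Then $G\to0$, and $Y\to0$ by \eqref{Y}. So $\mathcal X=0$ for large $t$, and the claims about $X$ follow from \eqref{shift} and \eqref{bound}.
\end{proof}

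To obtain decay in $L^2$ we use approximate entropies built from the Riemann invariants $\omega_\pm=w\pm cr$.

\begin{lemma}\label{entropy}
Let $\Phi\in C^{1,1}(\R)$ satisfy $\Phi(0)=\Phi'(0)=0$ and $|\Phi''|\le1$. Put
\[
\eta_\pm=e^{\mp\omega_\mp/(4c)}\Phi(\omega_\pm),\qquad\beta=\frac{w_x}n+r-\chi .
\]
Then $\|\beta\|^2\lesssim\dd$, and
\begin{equation}\label{ent}
\p_t\eta_\pm+\p_x\big((u\pm c)\eta_\pm+j_\pm\big)=e_\pm,\qquad|j_\pm|\lesssim|\omega_\pm|^3+|\omega_\pm\beta|,\qquad\|e_\pm\|_{L^1}\lesssim\dd .
\end{equation}
The constants do not depend on $\Phi$.
\end{lemma}

\begin{proof}
By \eqref{eqs2},
\[
(\p_t+(u\pm c)\p_x)\omega_\pm=\beta_x+g_\pm,\qquad |g_\pm|\lesssim|g_1|+|g_2|+|\dot X|y'+|w_xn_x| .
\]
In particular $\int|z||g_\pm|\lesssim\dd$.

We treat the upper sign; the other is symmetric. We have
\[
(\p_t+(u+c)\p_x)\omega_-=2c\,\p_x\omega_-+\beta_x+g_-,\qquad u_x=U_x+\tfrac12\p_x(\omega_++\omega_-).
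\]
The terms containing $\eta_+\p_x\omega_-$ cancel, which leaves
\[
\p_t\eta_++\p_x((u+c)\eta_+)=\tfrac12\eta_+\p_x\omega_++U_x\eta_++\Xi\,\beta_x+O\big(|z|(|g_+|+|g_-|)\big).
\]
Here $\Xi=e^{-\omega_-/(4c)}(\Phi'-\Phi/(4c))(\omega_+)$, so $|\Xi|\lesssim|\omega_+|$ and $|\Xi_x|\lesssim|z_x|$. Take
\[
j_+=-\frac12\int_0^{\omega_+}\Phi(\xi)\,d\xi-\Xi\beta .
\]
The remaining errors are $\Xi_x\beta$, $U_x\eta_+$, the terms with $g_\pm$, and a term $O(|z|^3|z_x|)$. The last one satisfies
\[
\int|z|^3|z_x|\le\|z\|_{L^\infty}^2\|z\|\|z_x\|\lesssim\|z\|^2\|z_x\|^2\lesssim\dd .
\]
The others are $O(\dd)$ in $L^1$ by the bounds above.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(ii)]
For $\gamma>0$, let $\Phi_\gamma(\xi)=\xi^2/2$ if $|\xi|\le\gamma$, and $\Phi_\gamma(\xi)=\gamma|\xi|-\gamma^2/2$ otherwise. Integrate \eqref{ent} over $\R\times(T,t)$. By Lemma \ref{H1}, $\|\omega_\pm(t)\|_{L^\infty}\le\gamma$ for large $t$. Hence
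\[
\limsup_{t\to\infty}\|\omega_\pm(t)\|^2\lesssim\int\Phi_\gamma(\omega_\pm(x,T))\,dx+\int_T^\infty\dd\,dt,
\]
with a constant independent of $\gamma$ and $T$. As $\gamma\to0$, the first term on the right tends to zero by dominated convergence. Letting $T\to\infty$ then gives $\|(r,w)\|\to0$.

By Lemma \ref{H1} and the Poisson equation, $\|(r,w)\|_{H^1}+\|\chi\|_{H^3}\to0$. This proves (ii); the uniform convergence follows from \eqref{ans1}.
\end{proof}

\section{Limit of the shift}

Assume the hypothesis of Theorem \ref{main}(iii). Put $\tilde n=n-N$ and $\tilde m=m-M$. For fixed $X$,
\begin{gather}
\tilde n_t+\tilde m_x=0,\qquad\tilde m_t+(\Pi-\Pi^\sharp+f_1)_x=-f_2,\label{cons}\\
\Pi-\Pi^\sharp=2U\tilde m+(c^2-U^2)\tilde n+nw^2+\chi_{xx}-(\Psi_x+\tfrac12\chi_x)\chi_x-w_x .\label{flux}
\end{gather}
The fluxes in \eqref{cons} belong to $L^2_{\rm loc}([0,\infty);H^1)$, so their time integrals vanish at $x=\pm\infty$. Changing $X$ changes $(N,M)$ by an integrable function. Hence the improper integrals of $\tilde n$ and $\tilde m$ over half-lines converge for all $t$ and $X$.

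\begin{lemma}\label{mass}
For $X=X(t)$,
\[
\int_\R\tilde n\,dx=\mathfrak m_1+X(t)\jump{\nb},\qquad \int_\R\tilde m\,dx\to\mathfrak m_2\quad\text{as }t\to\infty .
\]
\end{lemma}

\begin{proof}
By \eqref{ansatz}, $\int\tilde n$ equals $\mathfrak m_1$ at $t=0$, $X=0$. It does not depend on $t$, and its $X$-derivative is $\jump{\nb}$. This proves the first formula.

The $X$-derivative of $\int\tilde m$ is $O(\eps)$, and $\eps(t)X(t)\to0$. So we may take $X=0$ in the second statement. At $t=0$ an integration by parts gives
\[
\int\tilde m=\sum_\pm\int_{\R^\pm}(m_0-m^s-\mu_0^\pm)-\jump{\hat\mu_0(0)}+\sum_\pm\int\sigma_x^\pm\hat\mu_0^\pm .
\]
Since $\hat\mu^\pm_t=\av\Pi^\pm-\Pi^\pm$, we also have
\[
\frac d{dt}\int\tilde m=-\int f_2=\frac d{dt}\sum_\pm\int\sigma^\pm_x\hat\mu^\pm-\jump{\av\Pi}.
\]
Integrate in time, and use $\av\Pi^\pm-\bar\Pi=\av\big(n^\pm(u^\pm-\ub^\pm)^2-\frac12(\psi_x^\pm)^2\big)$.
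\end{proof}

The next proposition says that no mass remains in the three families that enter the shock.

\begin{proposition}\label{incoming}
As $t\to\infty$,
\[
\int_{-\infty}^{X(t)}\big(\tilde m-(\ub^--c)\tilde n\big)dx\to0,\qquad\int_{X(t)}^\infty\big(\tilde m-(\ub^+\mp c)\tilde n\big)dx\to0 .
\]
\end{proposition}

\begin{proof}
We prove the first limit in detail. Let $\lambda=\ub^-+c>0$, $\lambda'=\ub^--c$ and $\nu=1/(2\nb)$. We work on $[T,\infty)$ with $T$ large, so that $|\dot X|\le\lambda/2$. By $o_T(1)$ we denote a quantity that tends to zero as $T\to\infty$, uniformly in all other variables. By Section 4,
\[
\sup_{t\ge T}\big(\|z\|_{H^1}+|\dot X|+\eps\big)+\int_T^\infty\dd\,dt=o_T(1).
\]

\emph{Step 1: a scalar equation.} Put
\[
p=\tilde m-\lambda'\tilde n,\qquad p'=\tilde m-\lambda\tilde n,\qquad P(x,t)=\int_{-\infty}^xp,\qquad Z=P+\nu\tilde n .
\]
We have $|U-\ub^-|+|N-\nb|+|\Psi_x|\lesssim y+\eps$ and $\int_{-\infty}^x(|N_X|+|M_X|)\lesssim y$. So \eqref{cons} and \eqref{flux} give
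\begin{align*}
P_t+\lambda P_x&=w_x-\chi_{xx}+O\big(|z|^2+\chi_x^2+y(|z|+|\chi_x|+|\dot X|)+\eps\big),\\
\tilde n_t+\lambda\tilde n_x&=-p'_x+O(y|\dot X|).
\end{align*}
From $\tilde m=nw+U\tilde n$ we obtain
\[
w=\nu(p+p')+\Big(1-\frac n{\nb}\Big)w+\frac{(\ub^--U)\tilde n}{\nb}.
\]
Thus $p'_x$ cancels in the equation for $Z$.

Also, $p=N\omega_++O\big((\delta+\eps+|z|)(|r|+|w|)\big)$ for large $T$, with a constant independent of $\delta$ and the data. So $|z|^2\lesssim p^2+\omega_-^2+(r-\chi)^2$. Using $p=Z_x-\nu\tilde n_x$, we arrive at
\begin{equation}\label{Z}
Z_t+\lambda Z_x-\nu Z_{xx}=g_x+F,\qquad g=-\nu^2\tilde n_x-\chi_x,\qquad|F|\le C_3(Z_x^2+\omega_-^2+\mathfrak e),
\end{equation}
where
\[
\mathfrak e=|z_x|^2+(r-\chi)^2+\eps+y(|z|+|z_x|+|\dot X|).
\]
Moreover $g^2\lesssim\mathfrak e$ and $\|g\|^2\lesssim\dd$.

\emph{Step 2: the transversal wave.} Fix $t\ge T$ and $x_0\le X(t)$. For $T\le\tau\le t$ let
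\[
\Gamma(x,\tau)=\frac1{\sqrt{4\pi\nu(1+t-\tau)}}\exp\Big(-\frac{(x-x_0+\lambda(t-\tau))^2}{4\nu(1+t-\tau)}\Big).
\]
Then $\Gamma_\tau+\lambda\Gamma_x+\nu\Gamma_{xx}=0$, $\Gamma\lesssim1$, and $\int_T^t\|\Gamma_x\|^2d\tau\lesssim1$.

We use a characteristic weight, in the manner of \cite{Liu,SX}. Multiply \eqref{ent} for $\eta_-$, with $\Phi(\xi)=\xi^2/2$, by $\Theta=\int_{-\infty}^x\Gamma\in[0,1]$. This gives
\[
\frac d{d\tau}\int\Theta\eta_-=\int\Gamma\big((u-c-\lambda)\eta_-+j_-+\nu\p_x\eta_-\big)+O(\dd).
\]
Here $u-c-\lambda\le-c$ and $|j_-|+|\p_x\eta_-|\lesssim o_T(1)\omega_-^2+|\omega_-|(|\beta|+|z_x|)$. By Young's inequality,
\begin{equation}\label{trans}
\int_T^t\!\!\int\Gamma\omega_-^2\,dx\,d\tau\lesssim\sup_{\tau\ge T}\|z\|^2+\int_T^\infty\dd\,d\tau=o_T(1).
\end{equation}

\emph{Step 3: the Hopf--Cole transform.} Let $V=e^{kZ}$, where $k=\pm2C_3/\nu$. By \eqref{Z},
\begin{equation}\label{HC}
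\begin{aligned}
\frac d{d\tau}\int\Gamma V&=\int\Gamma V\big(kF-\nu k^2Z_x^2-k^2Z_xg\big)-k\int\Gamma_xVg\\
&\le C\int V\big(\Gamma(\omega_-^2+\mathfrak e)+|\Gamma_x||g|\big).
\end{aligned}
\end{equation}
The quantity
\[
V^*(t)=\sup\{V(x,\tau):T\le\tau\le t,\ x\le X(\tau)\}
\]
is finite. For all $x$ and $x'$ we have
\begin{equation}\label{hold}
|Z(x,\tau)-Z(x',\tau)|\le o_T(1)\big(1+|x-x'|^{1/2}\big).
\end{equation}
Fix $0<\gamma\le\min(\kappa\delta,\lambda/(4\nu))$, and let $\Upsilon=e^{\gamma(x-X(\tau))}$. By \eqref{hold} and $y\lesssim\min(1,\Upsilon)$,
\[
V\lesssim V^*(t)(1+\Upsilon),\qquad yV\lesssim V^*(t)\Upsilon .
\]
The center of $\Gamma(\cdot,\tau)$ lies to the left of $X(\tau)-\lambda(t-\tau)/2$. Completing the square gives
\begin{equation}\label{gauss}
\|(\Gamma+|\Gamma_x|)\Upsilon\|_{L^1\cap L^\infty}\lesssim e^{-\gamma\lambda(t-\tau)/4}.
\end{equation}
So the right side of \eqref{HC} is at most
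\[
CV^*(t)\Big(\int\Gamma\omega_-^2+\dd+\|\Gamma_x\|\sqrt{\dd}+o_T(1)e^{-\gamma\lambda(t-\tau)/4}\Big).
\]
By \eqref{trans}, its integral over $(T,t)$ is $o_T(1)V^*(t)$. At $\tau=t$ the kernel has fixed width, and \eqref{hold} gives $\int\Gamma V\ge(1-o_T(1))V(x_0,t)$. Therefore
\begin{equation}\label{final}
(1-o_T(1))V(x_0,t)\le\int\Gamma(x,T)V(x,T)\,dx+o_T(1)V^*(t).
\end{equation}

By \eqref{gauss}, the integral in \eqref{final} is $O(V^*(T))$, uniformly in $t$ and $x_0$. Fix one large $T$ and take the supremum in \eqref{final}. This shows that $V$ is bounded on $\{\tau\ge T,\ x\le X(\tau)\}$.

Now take any larger $T$, put $x_0=X(t)$, and let $t\to\infty$. The mass of $\Gamma(\cdot,T)$ escapes to $x=-\infty$, where $V(x,T)\to1$. In view of \eqref{gauss}, the integral in \eqref{final} tends to $1$. So $\limsup_{t\to\infty}V(X(t),t)\le1+o_T(1)$, and hence this upper limit is at most $1$. As both signs of $k$ are allowed, $Z(X(t),t)\to0$. Since $\|\tilde n\|_{L^\infty}\to0$, the first limit follows.

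\emph{Step 4: the right half-line.} Take $\lambda=\ub^+\pm c$, $\lambda'=\ub^+\mp c$, $\nu=1/(2\nb^+)$ and $P=-\int_x^\infty p$. By \eqref{RH}, both values of $\lambda$ are negative, so the backward characteristics again leave the shock. Step 1 holds with $1-y$ in place of $y$, and with $\omega_\mp$ as the transversal wave. Its speed satisfies $|u\mp c-\lambda|\ge c$, with a fixed sign. Steps 2 and 3 then apply with $x_0\ge X(t)$ and $\Upsilon=e^{-\gamma(x-X(\tau))}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(iii)]
The last two limits in Proposition \ref{incoming} show that $\int_{X(t)}^\infty\tilde n$ and $\int_{X(t)}^\infty\tilde m$ both tend to zero. Adding the first limit gives
\[
\int_\R\big(\tilde m-(\ub^--c)\tilde n\big)dx\to0 .
\]
By Lemma \ref{mass}, this means $\mathfrak m_2-(\ub^--c)(\mathfrak m_1+X(t)\jump{\nb})\to0$, which is \eqref{Xinf} for $s=0$. The Galilean transformation fixes $\mathfrak m_1$ and replaces $\mathfrak m_2$ by $\mathfrak m_2-s\mathfrak m_1$. So \eqref{Xinf} holds for every $s$.
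\end{proof}

\section{Appendix}

\subsection{Proof of Lemma \ref{per}}\label{app-per}
We drop the superscripts $\pm$ and work on one period. Constants may depend on the data, and $\alpha$ may decrease from line to line. It suffices to prove a priori bounds.

Use \eqref{eqs} and \eqref{id} with $a=1$ and the constant state $(N,U,\Psi)=(\nb,\ub,\ln\nb)$. All remainders vanish, so
\[
\frac d{dt}\int\eta+C_*^{-1}D\le0 .
\]
The functions $n-\nb$, $nw$ and $q-\nb$ have zero mean. So each of $r$, $w$, $\chi$ vanishes somewhere. Since $r_x=nb$,
\[
\|r\|_{L^\infty}\le\int|r_x|\le\Big(\int nb^2\Big)^{1/2}\Big(\int n\Big)^{1/2}\le C_* .
\]
Thus $n$ and $q$ are bounded above and below, and Poincar\'e's inequality gives $\int\eta\lesssim D$. Hence $e^{\alpha t}\int\eta$ is bounded and $e^{\alpha t}D$ is integrable. As in Lemma \ref{H1},
\[
\frac d{dt}\|w_x\|^2+C_*^{-1}\|w_{xx}\|^2\lesssim D(1+\|w_x\|^2).
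\]
This proves the case $k=1$ of
\begin{equation}\label{ind}
\sup_{t\ge0}e^{\alpha t}\|(r,w)\|_{H^k}^2+\int_0^\infty e^{\alpha t}\|w\|_{H^{k+1}}^2dt<\infty .
\end{equation}

Let $k=2$ or $3$, and assume \eqref{ind} for $k-1$. By \eqref{eqs}, the function $v=w+b$ solves the damped transport equation $D_tv+Anv=Anw-\chi_x$. Since $H^{k-1}$ is an algebra and $\|\chi\|_{H^k}\lesssim\|r\|_{H^{k-1}}$,
\[
\frac d{dt}\|v\|_{H^{k-1}}^2+C_*^{-1}\|v\|_{H^{k-1}}^2\lesssim\big(\|w\|_{H^2}+\|r\|_{H^{k-1}}\big)\|v\|_{H^{k-1}}^2+\|(r,w)\|_{H^{k-1}}^2 .
\]
The coefficient in parentheses is integrable in time. So $v$ decays exponentially in $H^{k-1}$. Since $r_x=n(v-w)$, the function $r$ decays exponentially in $H^k$.

The parabolic equation for $w$ now has its coefficient $1/n$ bounded in $H^k$. The $H^k$ energy estimate gives
\[
\frac d{dt}\|w\|_{H^k}^2+C_*^{-1}\|w_x\|_{H^k}^2\lesssim\|(r,w)\|_{H^k}^2 .
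\]
The right side is integrable against $e^{\alpha t}$, which proves \eqref{ind} for $k$. The bound on $\varphi$ follows from the Poisson equation. \qed

\subsection{Proof of Lemma \ref{poinc}}\label{app-KV}
We use the sharp Sobolev inequality on $\mathbb S^2$ with normalized measure \cite{BV,Be}:
\[
\|V\|_{L^p}^2\le\|V\|_{L^2}^2+\frac{p-2}2\|\nabla V\|_{L^2}^2,\qquad 2<p<\infty .
\]
For a function of $y=(1+x_3)/2$, the measure becomes $dy$ and $\|\nabla V\|_{L^2}^2=d(V)$.

Write $W=\bar W+V$ with $\int V=0$. Put
\[
E=\int V^2,\qquad d=d(W),\qquad Z=\int(W^2+2W)=E+\bar W^2+2\bar W .
\]
The first nonzero eigenvalue of $\mathbb S^2$ is $2$, so $d\ge2E$. The case $p=4$ gives $\int V^3\le\|V\|_{L^2}\|V\|_{L^4}^2\le\sqrt E(E+d)$. Hence
\begin{equation}\label{P}
\int\Big(W^2+\frac23W^3\Big)-d\le P-\Big(1-\frac23\sqrt E\Big)(d-2E),
\end{equation}
where
\[
P=\bar W^2-E+\tfrac23\bar W^3+2\bar WE+2E^{3/2}.
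\]

On the arc $Z=0$ we have $\bar W=-\tau$ and $E=\tau(2-\tau)$, with $0\le\tau\le2$. The inequality of arithmetic and geometric means gives $\sqrt E\le(3\tau+2)/4$. Therefore
\[
P\le-2\tau-2\tau^2+\tfrac43\tau^3+\tfrac12\tau(2-\tau)(3\tau+2)=-\tfrac16\tau^3 .
\]
So $P<0$ on the arc, except at $(\bar W,E)=(0,0)$. Near that point $\bar W^2\lesssim Z^2+E^2$, and thus $P\le-\frac12(\bar W^2+E)+CZ^2$. By compactness there are absolute constants $z_0\in(0,\frac14]$ and $c_3>0$ such that
\[
P\le-c_3(\bar W^2+E)+CZ^2\qquad\text{whenever }|Z|\le z_0 .
\]
In this range $E\le\frac54$, so $\frac23\sqrt E\le\frac34$. The lemma then follows from \eqref{P} with $\vartheta=\min(c_3/3,1/4)$.

Suppose now that $|Z|>z_0$ and $\int W^2\le C_1$. The case $p=6$ gives
\[
\int|V|^3\le\|V\|_{L^2}^{3/2}\|V\|_{L^6}^{3/2}\le C(1+d)^{3/4}.
\]
Hence $\int\big((1+\vartheta)W^2+\frac23W^3\big)\le d/2+C\le(1-\vartheta)d+CZ^2/z_0^2$, with $C$ depending on $C_1$. \qed

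\subsection{Derivation of \eqref{id}}\label{app-id}
Let $\mathcal K=\frac n2((1-\theta)w^2+\theta(w+b)^2)$. The second and third equations of \eqref{eqs} give
\begin{equation}\label{d1}
\begin{aligned}
\mathcal K_t+(u\mathcal K)_x={}&-n(w+\theta b)(Ar+\chi)_x+(1-\theta)w\big(w_{xx}+(1-e^r)U_{xx}\big)\\
&-nw(w+\theta b)U_x-\theta n(w+b)wB_x-e^r(w+\theta b)f .
\end{aligned}
\end{equation}
Since $Nh(r)=n(r-1+e^{-r})$, the first equation gives
\begin{equation}\label{d2}
(Nh(r))_t+\big(uNh(r)+(n-N)w\big)_x=nwr_x .
\end{equation}

For the field energy $\mathcal H=Qh(\chi)+\frac12\chi_x^2$, the Poisson equations give
\begin{gather}
\mathcal H_t=\chi(n-N)_t+(\chi\chi_{xt})_x-Q_t\Lambda(\chi),\notag\\
(n-N)\chi_x=Q\,\Lambda(\chi)_x-\tfrac12(\chi_x^2)_x .\label{d3}
\end{gather}
We also have
\begin{gather*}
(n-N)_t=-\big(nw+(n-N)U\big)_x,\qquad Q_t+(QU)_x=J_x,\\
nu-NU-\chi_{xt}=qu-QU-\iota,\qquad \chi(qu-QU)-UQ\Lambda(\chi)=uQh(\chi)+(q-Q)w .
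\end{gather*}
Combining these identities yields
\begin{equation}\label{d4}
\mathcal H_t+\big(uQh(\chi)+(q-Q)w+\tfrac12U\chi_x^2-\chi\iota\big)_x=nw\chi_x+\tfrac12U_x\chi_x^2-J_x\Lambda(\chi).
\end{equation}

Add \eqref{d1}, $A$ times \eqref{d2}, and \eqref{d4}. The terms $nw(Ar+\chi)_x$ cancel. Multiply by $a$ and integrate. It remains to treat
\[
-\theta\int anb(Ar+\chi)_x=-\theta\int ar_x(Ar+\chi)_x+\theta\int a\ell(e^r-1)(Ar+\chi)_x .
\]
By the last equation of \eqref{eqs},
\[
\int ar_x\chi_x=\int a\big\{\chi_x^2+N(r-\chi)(e^r-e^\chi)-\Psi_{xx}(r-\chi)(e^\chi-1)\big\}-\int a_x(r-\chi)\chi_x .
\]
In the other term we use $(e^r-1)r_x=\Lambda(r)_x$ and \eqref{d3}, and integrate by parts. This produces the second line of $\mathcal R_3$ and proves \eqref{id}. \qed

\begin{thebibliography}{99}

\bibitem{Be} W. Beckner, \emph{Sharp Sobolev inequalities on the sphere and the Moser--Trudinger inequality}, Ann. of Math. 138 (1993).

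\bibitem{BV} M.-F. Bidaut-V\'eron and L. V\'eron, \emph{Nonlinear elliptic equations on compact Riemannian manifolds and asymptotics of Emden equations}, Invent. Math. 106 (1991).

\bibitem{BD} D. Bresch and B. Desjardins, \emph{Existence of global weak solutions for a 2D viscous shallow water equations and convergence to the quasi-geostrophic model}, Comm. Math. Phys. 238 (2003).

\bibitem{DL} R. Duan and R. Li, \emph{Shock profiles for the Navier--Stokes--Fourier--Poisson system under the Boltzmann relation}, arXiv:2609.36567.

\bibitem{DLZ} R. Duan, S. Liu and Z. Zhang, \emph{Ion-acoustic shock in a collisional plasma}, J. Differential Equations 269 (2020).

\bibitem{EEKO} S. Eo, N. Eun, M.-J. Kang and H. Oh, \emph{Stability of Riemann shocks for isothermal Euler by inviscid limits of global-in-time large Navier--Stokes flows}, preprint (2025).

\bibitem{Go} J. Goodman, \emph{Nonlinear asymptotic stability of viscous shock profiles for conservation laws}, Arch. Rational Mech. Anal. 95 (1986).

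\bibitem{HY} F. Huang and Q. Yuan, \emph{Stability of large-amplitude viscous shock under periodic perturbation for 1-d isentropic Navier--Stokes equations}, Comm. Math. Phys. 387 (2021).

\bibitem{Ka} Ya. I. Kanel', \emph{On a model system of equations of one-dimensional gas motion}, Differ. Uravn. 4 (1968).

\bibitem{KKS} M.-J. Kang, B. Kwon and W. Shim, \emph{Long-time behavior towards shock profiles for the Navier--Stokes--Poisson system}, arXiv:2411.09094.

\bibitem{KV} M.-J. Kang and A. Vasseur, \emph{Contraction property for large perturbations of shocks of the barotropic Navier--Stokes system}, J. Eur. Math. Soc. 23 (2021).

\bibitem{KVW} M.-J. Kang, A. Vasseur and Y. Wang, \emph{Time-asymptotic stability of composite waves of viscous shock and rarefaction for barotropic Navier--Stokes equations}, Adv. Math. 419 (2023).

\bibitem{LMY} Y. Li, Y. Mei and Y. Yuan, \emph{Asymptotic stability of shock profiles and rarefaction waves to the Navier--Stokes--Poisson system under space-periodic perturbations}, arXiv:2308.15750.

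\bibitem{LY} Y. Li and Y. Yuan, \emph{Existence and stability of shock profiles for a one-dimensional full compressible Navier--Stokes--Poisson equations}, arXiv:2610.04257.

\bibitem{Liu} T.-P. Liu, \emph{Nonlinear stability of shock waves for viscous conservation laws}, Mem. Amer. Math. Soc. 56 (1985).

\bibitem{LZ} T.-P. Liu and Y. Zeng, \emph{Shock waves in conservation laws with physical viscosity}, Mem. Amer. Math. Soc. 234 (2015).

\bibitem{MN} A. Matsumura and K. Nishihara, \emph{On the stability of travelling wave solutions of a one-dimensional model system for compressible viscous gas}, Japan J. Appl. Math. 2 (1985).

\bibitem{Sh1} W. Shim, \emph{Asymptotic stability of composite waves of shock profile and rarefaction for the Navier--Stokes--Poisson system}, arXiv:2508.08059.

\bibitem{Sh2} W. Shim, \emph{Spectral stability of shock profiles for the Navier--Stokes--Poisson system}, arXiv:2601.20684.

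\bibitem{SX} A. Szepessy and Z. Xin, \emph{Nonlinear stability of viscous shock waves}, Arch. Rational Mech. Anal. 122 (1993).

\bibitem{XYY} Z. Xin, Q. Yuan and Y. Yuan, \emph{Asymptotic stability of shock profiles and rarefaction waves under periodic perturbations for 1-D convex scalar viscous conservation laws}, Indiana Univ. Math. J. 70 (2021).

\bibitem{YY} Q. Yuan and Y. Yuan, \emph{Periodic perturbations of a composite wave of two viscous shocks for 1-D full compressible Navier--Stokes equations}, arXiv:2012.13934.

\bibitem{ZZ} L. Zhang and H. Zhao, \emph{Stability of viscous shock waves of the compressible Navier--Stokes system with large initial perturbations}, arXiv:2611.29329.

\bibitem{Zh} Zhao, \emph{Stability of ion-acoustic shock profiles to one-dimensional compressible Navier--Stokes--Poisson equations with large density oscillation}, as cited in \cite{Sh2}.

\end{thebibliography}

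\end{document}
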